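\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp noise stability bounds for functions of free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a free counterpart of Borell's symmetrization theorem. For every self-adjoint contraction in free semicircular variables, possibly with matrix coefficients, there is a contractive function of a single semicircular variable with the same mean and at least the same noise stability. Up to an error polynomial in the largest influence, the same holds in every tracial free product. This determines, at every positive correlation, the optimal constant in the free Majority Is Stablest problem for matrix-valued contractions. The answer has a phase transition: majority is optimal if and only if the correlation is at most a threshold $\rho_*\in[0.5,0.55)$.
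\end{abstract}

\section{Introduction and background}

\noindent\textit{Motivation and main goal.}
The invariance principle of \cite{MOO} was devised to prove the following statement, conjectured in \cite{KKMO}.

\begin{theorem}[Mossel--O'Donnell--Oleszkiewicz]\label{MOO}
Given $\rho\in[0,1)$ and $\varepsilon>0$, there is $\tau>0$ with the following property. If $f:\{-1,1\}^N\to[-1,1]$ is centered and $\sum_{I\ni i}\hat f(I)^2\le\tau$ for every $i$, then
\[
\sum_I\rho^{|I|}\hat f(I)^2\le\frac2\pi\arcsin\rho+\varepsilon .
\]
\end{theorem}

The constant is the limiting value for the majority function $\sgn(x_1+\cdots+x_N)$. The proof has two halves. The invariance principle replaces the signs by Gaussian variables, and the next theorem, from \cite{Borell}, reduces their number to one.

\begin{theorem}[Borell]\label{Borell}
Let $G,G'$ be $\rho$-correlated standard Gaussian vectors, with $\rho\in[0,1)$. Among functions $f$ with values in $[-1,1]$ and prescribed mean, $E[f(G)f(G')]$ is maximized by a function of the form $\sgn(x_1-c)$.
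\end{theorem}

Deya and Nourdin \cite{DN} carried the first half over to homogeneous sums of free random variables. Our goal is to supply the second half and to find out what becomes of Theorem \ref{MOO} in free probability.

\medskip\noindent\textit{Noise in free probability.}
We refer to \cite{NS,VDN} for the basic notions. On the algebra $M_k$ of complex $k\times k$ matrices, $\Tr$ is the usual trace and $\tr=k^{-1}\Tr$. A \emph{contraction} is an operator of norm at most one.

Let $(\ca,\varphi)$ be the free product of separable tracial von Neumann algebras $\ca_1,\dots,\ca_N$. For each $i$, complete the unit to an orthonormal basis of $L^2(\ca_i)$ by self-adjoint elements $e_a\in\ca_i$, $a\in I_i$. A word $w=a_1\cdots a_d$, of length $|w|=d$, is \emph{reduced} if consecutive letters belong to different sets $I_i$. The products $e_w=e_{a_1}\cdots e_{a_d}$ over reduced words form an orthonormal basis of $L^2(\ca)$. Thus every $F\in M_k(\ca)$ has an expansion $F=\sum_w\hat F(w)\otimes e_w$ with $\hat F(w)\in M_k$. Its mean is $\E F=\hat F(\emptyset)$, and $F$ is \emph{centered} if $\E F=0$. Its \emph{noise stability} and its \emph{influences} are
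\[
\Stab_\rho(F)=\sum_w\rho^{|w|}\tr|\hat F(w)|^2,\qquad
\Inf_i(F)=\sum_{w\text{ meets }I_i}\Tr|\hat F(w)|^2 .
\]
They do not depend on the chosen bases, and for homogeneous sums the influences are those of \cite{DN}. The noise operator $T_\rho:e_w\mapsto\rho^{|w|}e_w$ is the free product of the maps $\rho\,\mathrm{id}+(1-\rho)\varphi$. It is therefore unital and completely positive for $\rho\in[0,1]$, see \cite{BD}. The closest analogue of the discrete cube is the case where each $\ca_i$ is generated by a Rademacher variable.

The analogue of Gaussian space is the algebra $\cw$ generated by free standard semicircular variables $S_1,S_2,\dots$. We realize it on the full Fock space, with orthonormal basis $(e_w)$ indexed by all words in the letters $1,2,\dots$, by setting $S_a=\ell_a+\ell_a^*$, where $\ell_ae_w=e_{aw}$. The map $x\mapsto xe_\emptyset$ identifies $L^2(\cw)$ with the Fock space, and the words of length $d$ span the $d$th Wigner chaos. For $F\in M_k(\cw)$ we define $\hat F(w)$, $\E F$ and $T_\rho$ as before, and we write
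\[
\cs_\rho(F)=\sum_w\rho^{|w|}\tr|\hat F(w)|^2 .
\]
Here $T_\rho$ is the free Ornstein--Uhlenbeck semigroup, which is again unital and completely positive \cite{Biane}.

Finally, let $\sigma$ be the semicircle law on $[-2,2]$. Its orthonormal polynomials $U_d$ are given by $\sum_dU_d(x)z^d=(1-xz+z^2)^{-1}$. For a function $g$ on $[-2,2]$ with values in a Hilbert space, set
\[
\hat g(d)=\int gU_d\,d\sigma,\qquad \cs_\rho(g)=\sum_{d\ge0}\rho^d|\hat g(d)|^2 .
\]
When the Hilbert space is $M_k$ with the inner product $\operatorname{Re}\tr(a^*b)$, this is $\cs_\rho(g(S_1))$.

\medskip\noindent\textit{Main results.}
Our first result plays the role of Theorem \ref{Borell}, and its part (B) includes the passage to semicircular variables. No hypothesis on the factors $\ca_i$ or on the degree of $F$ is required.

\begin{theorem}[Free symmetrization]\label{sym}
Let $F$ be a self-adjoint contraction in $M_k(\cw)$ or in $M_k(\ca)$. There is a measurable function $g:[-2,2]\to M_k$, with $\|g(x)\|\le1$ and $\int g\,d\sigma=\E F$, such that the following holds for all $\rho\in[0,1)$ simultaneously.
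\begin{enumerate}
\item[\rm(A)] If $F\in M_k(\cw)$, then $\cs_\rho(F)\le\cs_\rho(g)$.
\item[\rm(B)] If $F\in M_k(\ca)$ and $\tau=\max_i\Inf_i(F)$, then
\[
\Stab_\rho(F)\le\cs_\rho(g)+\frac{22\,\tau^{1/5}}{(1-\rho)^2}.
\]
\end{enumerate}
\end{theorem}

The values of $g$ need not be self-adjoint. The natural class for the extremal problem is therefore that of all contractions, and Theorem \ref{sym} solves the problem in this class. With $\ell^2$ denoting real Hilbert space, put
\[
\Gamma(\rho)=\sup\Big\{\cs_\rho(g)\ :\ g:[-2,2]\to\ell^2,\ |g|\le1,\ \int g\,d\sigma=0\Big\}.
\]
This is a semidefinite program in the kernel $\langle g(x),g(y)\rangle$, and it involves only one commutative variable.

\begin{theorem}[Optimal noise stability]\label{opt}
Fix $\rho\in[0,1)$.
\begin{enumerate}
\item[\rm(A)] The supremum of $\cs_\rho(F)$ over all $k$ and all centered contractions $F\in M_k(\cw)$ equals $\Gamma(\rho)$.
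\item[\rm(B)] In any free product and for any $k$, every centered contraction $F\in M_k(\ca)$ whose influences are at most $\tau$ satisfies
\[
\Stab_\rho(F)\le\Gamma(\rho)+\frac{26\,\tau^{1/5}}{(1-\rho)^2}.
\]
The constant $\Gamma(\rho)$ cannot be lowered, even for self-adjoint matrix polynomials in free Rademacher variables.
\end{enumerate}
\end{theorem}

It remains to compare $\Gamma$ with the stability of the free majority $\sgn(S_1)$, which is
\begin{equation}\label{maj}
\Maj(\rho):=\cs_\rho(\sgn)=\frac4{\pi^2}\sum_{d\text{ odd}}\Big(\frac1d+\frac1{d+2}\Big)^2\rho^d .
\end{equation}

\begin{theorem}[Phase transition]\label{phase}
There is a number $\rho_*\in[1/2,0.55)$ such that the following holds.
\begin{enumerate}
\item[\rm(A)] If $0\le\rho\le\rho_*$, then $\Gamma(\rho)=\Maj(\rho)$.
\item[\rm(B)] If $\rho_*<\rho<1$, then $\Gamma(\rho)>\Maj(\rho)$. In fact $\cs_\rho(g)>\Maj(\rho)$ for some centered $g:[-2,2]\to\C$ with $|g|=1$.
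\item[\rm(C)] As $\rho\to1$, one has $1-\Gamma(\rho)\sim2(1-\rho)$.
\end{enumerate}
\end{theorem}

So for $\rho\le\rho_*$, and in particular for $\rho\le1/2$, majority is stablest in every free product, even against competitors with matrix coefficients. Beyond $\rho_*$ it is beaten by contractions with scalar coefficients in free Rademacher variables.

One may also restrict attention to $F$ that are both scalar and self-adjoint. In that class our bound is sharp for $\rho\le\rho_*$. Over general free products it is also sharp to first order as $\rho\to1$, where majority loses to a free OR function (see Section \ref{sec2}). We do not determine the optimum in this smaller class for a fixed $\rho>\rho_*$. In particular, it remains open whether $\sgn(S_1)$ is then optimal among centered self-adjoint contractions of $\cw$.

\medskip\noindent\textit{Related work.}
Biane \cite{Biane} proved hypercontractivity for the free Ornstein--Uhlenbeck semigroup, and Shlyakhtenko \cite{Sh} recently obtained a free analogue of Bobkov's isoperimetric inequality. For matrix-valued functions on the classical cube, Heilman \cite{Heilman} extended the invariance half of the proof of Theorem \ref{MOO}. A vector-valued form of Theorem \ref{Borell} in Gaussian space was conjectured in \cite{HNPTW}. The slope $\Maj'(0)=(8/3\pi)^2$ is the approximation ratio that appears in the little Grothendieck problem over large unitary groups \cite{BKS}. We know of no earlier sharp noise stability bound at positive correlation for functions of several free variables. The sources of our tools are indicated in Section \ref{sec3}.

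\medskip\noindent\textit{Organization of the paper.}
Section \ref{sec2} derives Theorem \ref{opt} from Theorem \ref{sym}, proves Theorem \ref{phase} and gives two counterexamples. Theorem \ref{sym} is proved in Section \ref{sec3}.

\section{Free majority}\label{sec2}

We shall use the one-variable kernel of $T_\rho$ (see \cite{Biane}),
\begin{equation}\label{mehler}
K_\rho(x,y)=\sum_d\rho^dU_d(x)U_d(y)=\frac{1-\rho^2}{(1-\rho^2)^2-\rho(1+\rho^2)xy+\rho^2(x^2+y^2)},
\end{equation}
which is positive on $[-2,2]^2$.

\begin{proof}[Proof of Theorem \ref{opt}]
If $F$ is a centered contraction, then $\left(\begin{smallmatrix}0&F\\F^*&0\end{smallmatrix}\right)$ is a centered self-adjoint contraction with the same stability and twice the influences. Apply Theorem \ref{sym} to it. The resulting $g$ is centered and satisfies $\tr|g|^2\le1$, so $\cs_\rho(g)\le\Gamma(\rho)$. Since $22\cdot2^{1/5}<26$, both upper bounds follow.

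For sharpness, note that in the definition of $\Gamma$ it is enough to take polynomials $g=(g_1,\dots,g_m)$ with finitely many coordinates. Indeed, we can discard the other coordinates, replace $g$ by $sT_sg$ with $s$ close to $1$, and truncate its uniformly convergent expansion. Choose anticommuting self-adjoint unitary matrices $\gamma_1,\dots,\gamma_m$ and set $G=\sum_jg_j\gamma_j$. Then $G^2=|g|^2\le1$ and $\cs_\rho(G)=\cs_\rho(g)$. Taking $F=G(S_1)$ proves (A).

Now let $X_1,\dots,X_N$ be free Rademacher variables, and let $\chi_d$ be the sum of their reduced words of length $d$. Then
\[
\chi_1^2=\chi_2+N,\qquad \chi_1\chi_d=\chi_{d+1}+(N-1)\chi_{d-1}\quad(d\ge2).
\]
Hence $N^{-d/2}\chi_d$ is a monic polynomial of degree $d$ in $\chi_1/\sqrt N$ whose coefficients tend to those of $U_d$. Also $\|\chi_1\|=2\sqrt{N-1}$ for $N\ge2$, by Kesten's formula. Therefore $G(\chi_1/\sqrt N)$ is a contraction of the form
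\[
\sum_{d\le\deg G}c_{d,N}\otimes N^{-d/2}\chi_d,\qquad\text{with }c_{d,N}\to\hat G(d).
\]
Its stability tends to $\cs_\rho(G)$, and by symmetry its influences are $O(1/N)$. Subtracting $c_{0,N}\to0$ and dividing by $1+\|c_{0,N}\|$ gives a centered contraction with the same two properties. This proves (B).
\end{proof}

The last construction applies directly to a complex-valued $g$, and then yields polynomials with scalar coefficients.

\medskip\noindent\textit{A criterion for optimality.}
The substitution $x=2\cos\theta$ shows that the coefficients $s_d$ of $\sgn$ vanish for even $d$, while for odd $d$
\[
s_d=(-1)^{(d-1)/2}\,\frac2\pi\Big(\frac1d+\frac1{d+2}\Big)=(-1)^{(d-1)/2}\,\frac2\pi\int_0^1t^{d-1}(1+t^2)\,dt .
\]
This gives \eqref{maj}. Taking the imaginary part of the generating function at $z=i\rho t$, we also get
\begin{equation}\label{u}
u_\rho(x):=T_\rho\sgn(x)=\frac{2\rho x}\pi\int_0^1\frac{1+t^2}{\Delta}\,dt,\qquad \Delta=(1-\rho^2t^2)^2+\rho^2t^2x^2 .
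\end{equation}
In particular $\int|u_\rho|\,d\sigma=\Maj(\rho)$. For even $d\ge2$ put $V_d=1-(-1)^{d/2}U_d$, so that $V_d(0)=0$. Consider the condition
\begin{equation}\tag{$C_\rho$}
\sum_{d\ge2\text{ even}}\rho^d\Big(\int fV_d\,d\sigma\Big)^2\le\int|u_\rho|f^2\,d\sigma\qquad\text{for all real even }f\in L^2(\sigma).
\end{equation}

\begin{lemma}\label{crit}
Let $0<\rho<1$. If $(C_\rho)$ holds, then $\Gamma(\rho)=\Maj(\rho)$. Otherwise $\cs_\rho(g)>\Maj(\rho)$ for some centered complex function $g$ with $|g|=1$.
\end{lemma}

\begin{proof}
By \eqref{mehler}, the symmetric kernel $K^-(x,y)=K_\rho(x,y)-K_\rho(x,-y)$ is nonnegative on $[0,2]^2$, and $\int_0^2K^-(x,y)\,\sigma(dy)=u_\rho(x)$. Using $2f(x)f(y)\le f(x)^2+f(y)^2$, we obtain for every real odd $f$
\begin{equation}\label{cert}
\cs_\rho(f)=2\iint_{[0,2]^2}K^-(x,y)f(x)f(y)\,\sigma(dx)\sigma(dy)\le\int|u_\rho|f^2\,d\sigma .
\end{equation}
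If $f$ is even and centered, the left-hand side of $(C_\rho)$ equals $\cs_\rho(f)$. Odd and even functions are orthogonal for both quadratic forms. So, under $(C_\rho)$, we have $\cs_\rho(f)\le\int|u_\rho|f^2\,d\sigma$ for every real centered $f$. Summing over the coordinates of an admissible $g$ gives $\cs_\rho(g)\le\int|u_\rho|\,d\sigma=\Maj(\rho)$.

Suppose now that $(C_\rho)$ fails for some $f$, which we may take bounded. Let $\phi_n$ be the $\sigma$-probability density proportional to $|x|^{-1}\mathbf 1_{\{n^{-2}<|x|<n^{-1}\}}$. Then $\int|u_\rho|\phi_n^2\,d\sigma=O(1/\log n)$, and $\int\phi_nV_d\,d\sigma\to0$ for each $d$. Hence, for large $n$, the bounded, even and centered function $h=f-(\int f\,d\sigma)\phi_n$ satisfies $\cs_\rho(h)>\int|u_\rho|h^2\,d\sigma$. For small $\varepsilon>0$, the function
\[
g=\sgn\cdot\sqrt{1-\varepsilon^2h^2}+i\varepsilon h
\]
is centered and unimodular, and
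\[
\cs_\rho(g)=\Maj(\rho)+\varepsilon^2\Big(\cs_\rho(h)-\int|u_\rho|h^2\,d\sigma\Big)+O(\varepsilon^4).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}]
For (A) and (B), it suffices by Lemma \ref{crit} to show that the set of $\rho\in(0,1)$ satisfying $(C_\rho)$ is an interval $(0,\rho_*]$ with $1/2\le\rho_*<0.55$. This set is closed in $(0,1)$, so the claim follows from Steps 1--3.

\smallskip\noindent\textit{Step 1: $(C_\rho)$ fails for $\rho\ge0.55$.}
Take $f=1$. The left-hand side is $\rho^2/(1-\rho^2)$. The right-hand side is $\Maj(\rho)\le s_1^2\rho+s_3^2\rho^3/(1-\rho^2)$. So the condition fails as soon as $\rho>s_1^2(1-\rho^2)+s_3^2\rho^2$. Since $s_1^2<0.721$ and $s_3^2<0.116$, this is the case for $\rho\ge0.55$.

\smallskip\noindent\textit{Step 2: if $\rho'<\rho\le0.55$, then $(C_\rho)$ implies $(C_{\rho'})$.}
After division by $\rho^2$, the left-hand side of $(C_\rho)$ is nondecreasing in $\rho$. It is therefore enough to show that $|u_\rho(x)|/\rho^2$ is nonincreasing on $(0,0.55]$. With $a=\rho t$, formula \eqref{u} gives
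\[
-\frac{\partial}{\partial\rho}\frac{|u_\rho(x)|}{\rho^2}=\frac{2|x|}{\pi\rho^2}\int_0^1(1+t^2)\,\frac{(1-a^2)(1-5a^2)+3a^2x^2}{\Delta^2}\,dt\ \ge\ \frac{2|x|}{\pi\rho^2}\int_0^1b(t)m(t)\,dt,
\]
where $b(t)=(1+t^2)(1-5a^2)(1-a^2)^{-3}$ and $m(t)=(1-a^2)^4/\Delta^2$. The function $m$ is positive and nonincreasing, and $b$ changes sign at most once, from positive to negative. So it remains to check that $\int_0^1b\ge0$. From $(1-5y)(1-y)^{-3}=\sum_{j\ge0}(j+1)(1-2j)y^j$ we get
\[
\int_0^1b=\frac43-\sum_{j\ge1}\frac{4(j+1)^2}{(2j+1)(2j+3)}(2j-1)\rho^{2j}\ge\frac43-\frac{16}{15}\,\frac{\rho^2(1+\rho^2)}{(1-\rho^2)^2}>0 .
\]

\smallskip\noindent\textit{Step 3: $(C_{1/2})$ holds.}
The Cauchy--Schwarz inequality in \eqref{u} yields
\[
\frac1{|u_{1/2}(x)|}\le\frac{9\pi}{16|x|}\int_0^1(1+t^2)\Delta\,dt=\frac{9\pi}{16|x|}\Big(\frac{457}{420}+\frac{2x^2}{15}\Big)=:\omega(x).
\]
It therefore suffices to show that the Gram matrix
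\[
M_{de}=2^{-(d+e)/2}\int V_dV_e\,\omega\,d\sigma,\qquad d,e=2,4,6,\dots,
\]
has norm at most one. We have $V_2=x^2$, $V_4=3x^2-x^4$ and $V_6=6x^2-5x^4+x^6$. The moments $\mu_n=\int|x|^n\,d\sigma$ satisfy $\mu_1=8/(3\pi)$ and $\mu_{n+2}=\frac{4(n+1)}{n+4}\mu_n$. It follows that the entries with $d,e\le6$ are positive rational numbers which, rounded upwards, are
\[
\begin{pmatrix}0.836&0.264&0.129\\0.264&0.261&0.089\\0.129&0.089&0.075\end{pmatrix}.
\]
This matrix sends $v=(1,0.4,0.185)$ to a vector bounded entrywise by $0.966\,v$. By the Schur test, this block of $M$ has norm at most $0.966$.

For $d\ge8$, the identity $V_d/x=U_1-U_3+\cdots\pm U_{d-1}$ gives $\int V_d^2x^{-2}\,d\sigma=d/2$. Moreover $\int V_d^2\,d\sigma=2$ and $\int x^2V_d^2\,d\sigma=3$. By Cauchy--Schwarz, $\int V_d^2|x|^{-1}d\sigma\le\sqrt d$ and $\int V_d^2|x|\,d\sigma\le\sqrt6$. Hence
\[
\sum_{d\ge8\text{ even}}M_{dd}\le\sum_{d\ge8\text{ even}}2^{-d}\big(1.923\sqrt d+0.578\big)<0.033 .
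\]
The norm of a positive $2\times2$ block matrix is at most the sum of the norms of its diagonal blocks. Thus $\|M\|<1$.

\smallskip\noindent\textit{Step 4: proof of {\rm(C)}.}
The centered unimodular function
\[
\frac{1+i\sqrt2x}{1-i\sqrt2x}=\sum_{d\ge1}(i/\sqrt2)^dU_d(x)
\]
shows that $\Gamma(\rho)\ge\rho/(2-\rho)$. Conversely, suppose that $1-\cs_{\rho_n}(g_n)\le c(1-\rho_n)$ for admissible functions $g_n$ and some $\rho_n\to1$. We must show that $c\ge2$.

The assumption implies that $\int|g_n|^2d\sigma\to1$ and that $\limsup_n\sum_{d\ge m}|\hat g_n(d)|^2\le c/m$ for each $m$. Along a subsequence, the inner products $\langle\hat g_n(d),\hat g_n(e)\rangle$ converge to those of some centered $g\in L^2(\sigma;\ell^2)$. By the tail bound, $|g_n|^2\to|g|^2$ in $L^1(\sigma)$, so $|g|=1$ almost everywhere. By Fatou's lemma, $\sum_dd\,|\hat g(d)|^2\le c$.

Set $G=\sum_jg_j\gamma_j$, where the $\gamma_j$ are anticommuting self-adjoint unitaries in a tracial von Neumann algebra. Then $G^2=1$. The difference quotient $Z(x,y)=(G(x)-G(y))/(x-y)$ has the expansion $\sum_{i,j\ge0}\hat G(i+j+1)U_i(x)U_j(y)$. Therefore
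\[
\iint\|Z\|_2^2\,d\sigma\,d\sigma\le c,\qquad \int\Big\|\int Z(x,y)\,\sigma(dy)\Big\|_2^2\sigma(dx)=1 .
\]
Since $\int G\,d\sigma=0$ and $G^2=1$, Bessel's inequality gives, for almost every $x$,
\[
\int\|Z(x,y)\|_2^2\,\sigma(dy)\ge\Big\|\int Z(x,y)\,\sigma(dy)\Big\|_2^2+\Big\|\int Z(x,y)G(y)\,\sigma(dy)\Big\|_2^2 .
\]
The last two terms are equal, because $Z(x,y)G(y)=-G(x)Z(x,y)$. Integrating in $x$ gives $c\ge2$.
\end{proof}

\noindent\textit{A self-adjoint counterexample.}
In general free products, majority fails at low noise even among scalar $\pm1$-valued variables. Let $\ca_i$ be generated by a projection $p_i$ of trace $\lambda=1/(2N)$, and let $e_i=(p_i-\lambda)/\sqrt{\lambda(1-\lambda)}$. Free projections satisfy $\varphi(p\wedge p')=\max(0,\varphi(p)+\varphi(p')-1)$, see \cite{VDN}. Hence $q=\bigwedge_i(1-p_i)$ has trace $1/2$, and the free OR function $F=1-2q$ is centered.

Since $qe_i=-q/\sqrt{2N-1}$, we have $|\hat F(w)|^2=(2N-1)^{-|w|}$ for every nonempty reduced word $w$. There are $N(N-1)^{d-1}$ such words of length $d$, so
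\[
\Inf_i(F)\le\frac2N,\qquad\Stab_\rho(F)=\frac{N\rho}{2N-1-(N-1)\rho}\longrightarrow\frac\rho{2-\rho}.
\]
By Theorem \ref{phase}(C), this is optimal to first order as $\rho\to1$. On the other hand $(1-\Maj(\rho))/(1-\rho)\to\sum_dd\,s_d^2=\infty$.

The classical OR of biased bits has limiting stability $2^\rho-1$, which exceeds $\frac2\pi\arcsin\rho$ already for small $\rho$. So the validity of the majority bound for $\rho\le\rho_*$ with no hypothesis on the factors is specific to the free setting.

\medskip\noindent\textit{A counterexample about normalization.}
The trace in the definition of $\Inf_i$ cannot be replaced by the normalized one. For free Rademacher variables, $F=\operatorname{diag}(X_1,\dots,X_N)$ would then have influences $1/N$, whereas $\Stab_{1/2}(F)=1/2>\Gamma(1/2)$.

\section{Proof of Theorem \ref{sym}}\label{sec3}

Instead of replacing the variables one at a time, as in \cite{MOO,DN}, we treat all of them at once. We arrange the coefficients of $F$ in a Hankel operator $H$ indexed by words. Matrices of this kind go back to Haagerup's inequality \cite{Haagerup,RX}. We then replace the operators that append a letter by a single partial isometry, read off from a polar decomposition of $H$.

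This way of producing a shift is borrowed from the inverse spectral theory of ordinary Hankel operators \cite{MPT,GP,LT}. What we add are two facts: the replacement increases noise stability (Lemma \ref{compare}), and it preserves contractivity once the $d$th coefficient is multiplied by $i^d$ (Lemma \ref{symbol}).

\subsection{General strategy}

Both parts of Theorem \ref{sym} follow from one statement about operators, which is proved in Section \ref{sec32}.

\begin{proposition}\label{key}
Let $E\le P$ be finite rank projections on a Hilbert space $\ch$, let $k$ be the rank of $E$, and set $Q=1-P$. Let $A,A'$ be self-adjoint operators, let $(r_a)$ be a countable family of operators, and let $\eta\in[0,1]$. Assume that:
\begin{enumerate}
\item[\rm(i)] $A^2=1$, $A'=QA'Q$ and $(1-\eta^2)Q\le A'^2\le Q$;
\item[\rm(ii)] $H=A-A'$ is a Hilbert--Schmidt operator;
\item[\rm(iii)] $\sum_ar_ar_a^*=Q$, and every $Hr_a$ is self-adjoint.
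\end{enumerate}
Then there is a measurable $g:[-2,2]\to B(E\ch)\simeq M_k$, with $\|g\|\le1$ and $\int g\,d\sigma=EAE$, such that for all $\rho\in[0,1)$
\begin{equation}\label{keyineq}
\frac1k\sum_{d\ge0}\rho^d\sum_{a_1,\dots,a_d}\|EAr_{a_1}\cdots r_{a_d}E\|_{\HS}^2\le\cs_\rho(g)+\frac{10\,\eta}{(1-\rho)^2}.
\end{equation}
\end{proposition}

\noindent\textit{Notation.}
Let $F$ be as in Theorem \ref{sym}, and fix $c,s\in(0,1)$. Put
\[
x=c\,T_sF,\qquad y=\sqrt{1-x^2},\qquad A=\begin{pmatrix}x&y\\y&-x\end{pmatrix}.
\]
Then $\|x\|\le c$ and $A^2=1$. We let $A$ act by left multiplication on $\ch=\C^{2k}\otimes L^2$, where $L^2$ is $L^2(\cw)$ or $L^2(\ca)$. Operators on $L^2$ are extended to $\ch$ by tensoring with the identity. Let $P$ and $E$ be the projections onto $\C^{2k}\otimes e_\emptyset$ and $(\C^k\oplus0)\otimes e_\emptyset$.

Define $r_ae_w=e_{wa}$, with the convention that $e_{wa}=0$ in a free product when $wa$ is not reduced. Then $\sum_ar_ar_a^*=Q$ and $EAE=c\,\E F$. The left-hand side of \eqref{keyineq} equals $\cs_\rho(x)$ in the first case and $\Stab_\rho(x)$ in the second.

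We shall also use the fact that the functions $g$ with $\|g\|\le1$ form a weak-$*$ compact set, on which $\int g\,d\sigma$ and each $\cs_\rho(g)$ with $\rho<1$ are continuous.

\begin{proof}[Proof of Theorem \ref{sym}\,{\rm(A)}]
On the Fock space the $r_a$ are isometries with orthogonal ranges. So $\Phi(z)=\sum_ar_azr_a^*$ is a $*$-homomorphism with $\Phi(1)=Q$. Take $A'=\Phi(A)$, which satisfies (i) with $\eta=0$.

Every matrix $z$ over $\cw$ commutes with $r_a+r_a^*$, which is right multiplication by $S_a$. Hence
\begin{equation}\label{hankel}
(z-\Phi(z))r_a=zr_a-r_az=r_a^*z-zr_a^*=r_a^*(z-\Phi(z)).
\end{equation}
For $z=A$ this gives (iii).

Iterating \eqref{hankel} shows that the $(u,v)$ entry of $x-\Phi(x)$ is $\hat x(u\bar v)$, where $\bar v$ is the word $v$ reversed. Therefore
\[
\|x-\Phi(x)\|_{\HS}^2=\sum_w(|w|+1)\Tr|\hat x(w)|^2<\infty .
\]
Since $\|x^m-\Phi(x)^m\|_{\HS}\le mc^{m-1}\|x-\Phi(x)\|_{\HS}$, the power series of $y$ shows that $y-\Phi(y)$ is Hilbert--Schmidt too. Thus (ii) holds.

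Proposition \ref{key} now provides $g$ with mean $c\,\E F$ and $c^2\cs_{\rho s^2}(F)\le\cs_\rho(g)$ for all $\rho$. Let $c,s\to1$ and take a weak-$*$ limit point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}\,{\rm(B)}]
If $\tau=0$ or $\tau\ge1$, the constant function $g=\E F$ works. Otherwise choose $s=1-\tau^{1/5}$. Let $P_i$ be the projection onto the span of the words whose last letter is in $I_i$. Then $Q=\sum_iP_i$, and we take
\[
A'=\sum_{i=1}^NP_iAP_i,\qquad\text{so that}\qquad H=AP+\sum_{i=1}^NP_i^\perp AP_i .
\]
For $a\in I_i$ we have $r_a=P_ir_a=R_aP_i^\perp$, where $R_a$ is right multiplication by $e_a$. Hence $Hr_a=P_i^\perp AR_aP_i^\perp$. This is self-adjoint, because $A$ and $R_a$ are commuting self-adjoint operators. So (iii) holds. Moreover $Q-A'^2=\sum_iP_iAP_i^\perp AP_i$, so (i) holds with $\eta=\max_i\|P_i^\perp AP_i\|$.

We now bound $\eta$ by the influences. If $a\in I_i$ and neither $u$ nor $v$ ends in $I_i$, then $ua\bar v$ is reduced. By traciality, the $(u,va)$ entry of $x$ is then $\hat x(ua\bar v)$. Let $n_i(w)$ be the number of letters of $w$ that lie in $I_i$. Using $ds^{2d}\le1/(1-s)$, we get
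\[
\|P_i^\perp xP_i\|_{\HS}^2=\sum_wn_i(w)\Tr|\hat x(w)|^2\le\frac{\Inf_i(F)}{1-s}\le\tau^{4/5}.
\]
In particular $[P_i,x]$ is Hilbert--Schmidt. By the power series of $y$, so is $[P_i,y]$, which proves (ii).

With $J=1-2P_i$, every self-adjoint $z$ satisfies $\|JzJ-z\|=2\|P_i^\perp zP_i\|$. Thus $\|Jx^2J-x^2\|\le4\tau^{2/5}$. The standard inequality $\|b^{1/2}-b'^{1/2}\|\le\|b-b'\|^{1/2}$ for positive operators then gives $\|P_i^\perp yP_i\|\le\tau^{1/5}$. Altogether $\eta\le2\tau^{1/5}$.

Apply Proposition \ref{key} and let $c\to1$. We obtain $g$ with mean $\E F$ such that, for all $\rho$,
\[
\Stab_{\rho s^2}(F)\le\cs_\rho(g)+\frac{20\,\tau^{1/5}}{(1-\rho)^2}.
\]
Finally $\rho^d(1-s^{2d})\le2(1-s)d\rho^d\le2\tau^{1/5}/(1-\rho)$ for every $d$. Hence $\Stab_\rho(F)-\Stab_{\rho s^2}(F)\le2\tau^{1/5}/(1-\rho)$, and the result follows.
\end{proof}

\subsection{From many shifts to one}\label{sec32}

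For a self-adjoint operator $H$, consider the polar decomposition
\[
QH=VD,\qquad D=(HQH)^{1/2},\qquad\ker V=\ker D .
\]
We call $V$ the \emph{shift associated with} $H$. Its range lies in $Q\ch$, so $HV=(QH)^*V=DV^*V$. In other words,
\begin{equation}\label{HV}
HV=D=V^*H .
\end{equation}

We begin with a trace inequality, which is an instance of the Perron--Frobenius theory of positive maps \cite{EH}.

\begin{lemma}\label{trace}
Let $(K_a)$ be self-adjoint operators and let $D\ge0$ be a Hilbert--Schmidt operator with $D^2=\sum_aK_a^2$. Then, for every bounded self-adjoint $Z$,
\[
\sum_a\Tr(ZK_aZK_a)\le\Tr(ZDZD).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $D$ on $[1/n,\infty)$, which has finite rank. On $\Pi\ch$ put
\[
D_n=D\Pi,\qquad K_{a,n}=\Pi K_a\Pi,\qquad C_a=D_n^{-1/2}K_{a,n}D_n^{-1/2},\qquad \Theta(W)=\sum_aC_aWC_a .
\]
The map $\Theta$ is positive. Since $\sum_aK_{a,n}^2\le D_n^2$, it satisfies $\Theta(D_n)\le D_n$. As $D_n$ is positive definite, the powers of $\Theta$ are bounded, and its spectral radius is at most one. Since $\Theta$ is self-adjoint for the Hilbert--Schmidt inner product, $\Tr(W\Theta(W))\le\Tr W^2$ for all self-adjoint $W$. The choice $W=D_n^{1/2}ZD_n^{1/2}$ gives
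\[
\sum_a\Tr(ZK_{a,n}ZK_{a,n})\le\Tr(ZD_nZD_n).
\]
Each $K_a$ vanishes on $\ker D$, and $\sum_a\|K_a\|_{\HS}^2<\infty$. So we may let $n\to\infty$.
\end{proof}

\begin{lemma}\label{compare}
Let $H$ be a self-adjoint Hilbert--Schmidt operator satisfying {\rm(iii)}, with associated shift $V$. Then, for all $\rho\in[0,1)$,
\[
\sum_{d\ge0}\rho^d\sum_{a_1,\dots,a_d}\|EHr_{a_1}\cdots r_{a_d}E\|_{\HS}^2\le\sum_{d\ge0}\rho^d\|EHV^dE\|_{\HS}^2 .
\]
\end{lemma}

\begin{proof}
On the real Banach space of bounded self-adjoint operators, consider the bounded symmetric bilinear form $h(Y,Z)=\Tr(YHZH)$. Consider also the linear maps
\[
\Phi_0(Z)=\sum_ar_aZr_a^*,\qquad\Phi_1(Z)=VZV^*,\qquad\Phi_t=(1-t)\Phi_0+t\Phi_1\quad(0\le t\le1),
\]
all of norm at most one. Put $K_a=Hr_a$. By (iii) and \eqref{HV}, we have $\sum_aK_a^2=HQH=D^2$ and
\[
h(Y,\Phi_0Z)=\sum_a\Tr(YK_aZK_a),\qquad h(Y,\Phi_1Z)=\Tr(YDZD).
\]
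Both expressions are symmetric in $Y$ and $Z$. Hence $\Phi_t$ and $(1-\rho\Phi_t)^{-1}$ are symmetric with respect to $h$.

Set $Z_t=(1-\rho\Phi_t)^{-1}E$. Then
\[
\frac d{dt}h(E,Z_t)=\rho\,h\big(E,(1-\rho\Phi_t)^{-1}(\Phi_1-\Phi_0)Z_t\big)=\rho\,h\big(Z_t,(\Phi_1-\Phi_0)Z_t\big),
\]
and this is nonnegative by Lemma \ref{trace}. Expanding the resolvents shows that $h(E,Z_0)$ and $h(E,Z_1)$ are the two sides of the desired inequality.
\end{proof}

The form $h$ is indefinite in general, and only its symmetry was used. We next recognize the new coefficients as those of a contraction. This is where the semicircle law enters.

\begin{lemma}\label{symbol}
Assume {\rm(i)} with $\eta=0$, and let $V$ be the shift associated with $H=A-A'$. There is a measurable $g:[-2,2]\to B(E\ch)$ with $\|g\|\le1$ and
\[
\hat g(d)=i^d\,EAV^dE\qquad\text{for all }d\ge0 .
\]
\end{lemma}

\begin{proof}
Let $L=QH$. Then $LA=Q-A'A=-A'L$. It follows that $A$ commutes with $L^*L$, and therefore with $D$. Consequently $(VA+A'V)D=0$. The operator $VA+A'V$ also vanishes on $\mathcal N=\ker D=\ker V$, since $A$ preserves this space. So $VA=-A'V$, and \eqref{HV} gives
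\begin{equation}\label{anti}
AV+VA=(A-A')V=D .
\end{equation}

We turn $V$ into an isometry. On $\ch\oplus\mathcal N\oplus\mathcal N\oplus\cdots$, set
\begin{align*}
\tilde V(\xi,\nu_1,\nu_2,\dots)&=(V\xi,\Pi_{\mathcal N}\xi,\nu_1,\nu_2,\dots),\\
\tilde A(\xi,\nu_1,\nu_2,\dots)&=(A\xi,-A\nu_1,A\nu_2,-A\nu_3,\dots),
\end{align*}
where $\Pi_{\mathcal N}$ is the projection onto $\mathcal N$. Then $\tilde V$ is an isometry and $\tilde A$ is a self-adjoint unitary. By \eqref{anti}, $\tilde A\tilde V+\tilde V\tilde A=D\oplus0$. Subtracting the adjoint of this identity, we find that $\tilde A$ anticommutes with the self-adjoint operator
\[
Y=i\tilde V-i\tilde V^* .
\]

Since $\tilde V^*E=0$ and $\tilde V^*\tilde V=1$, the recurrence $U_{d+1}=xU_d-U_{d-1}$ yields
\begin{equation}\label{cheb}
U_d(Y)E=i^d\tilde V^dE .
\end{equation}
In particular $EU_d(Y)E=0$ for $d\ge1$. So the spectral measure of $Y$ in every unit vector of $E\ch$ is $\sigma$.

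Let $\xi,\zeta\in E\ch$ be unit vectors, and let $f$ be a bounded Borel function. Factor $f=f_1f_2$ with $|f_1|=|f_2|=|f|^{1/2}$. Using $\tilde Af_1(Y)=f_1(-Y)\tilde A$ and the symmetry of $\sigma$, we get
\[
|\langle\xi,\tilde Af(Y)\zeta\rangle|=|\langle\bar f_1(-Y)\xi,\tilde Af_2(Y)\zeta\rangle|\le\|f_1\|_{L^2(\sigma)}\|f_2\|_{L^2(\sigma)}=\|f\|_{L^1(\sigma)} .
\]
By duality, there is a function $g$ with $\|g\|\le1$ such that $E\tilde Af(Y)E=\int fg\,d\sigma$ for all such $f$. Taking $f=U_d$ and using \eqref{cheb} gives $\hat g(d)=i^dE\tilde A\tilde V^dE=i^dEAV^dE$.
\end{proof}

To handle $\eta>0$ we need a perturbation estimate. The shift $V$ does not depend continuously on $H$, but the products $HV^d$ do.

\begin{lemma}\label{perturb}
Let $H,H_0$ be self-adjoint operators of norm at most $2$, with associated shifts $V,V_0$. If $\|H-H_0\|\le\eta^2$ for some $\eta\in[0,1]$, then
\[
\|HV^d-H_0V_0^d\|\le5d\eta\qquad\text{for all }d\ge1 .
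\]
\end{lemma}

\begin{proof}
We may assume that $\eta>0$. Let $\psi(t)=t/\sqrt{t^2+\eta^2}$ and $W=V\psi(D)$, and define $W_0$ in the same way from $H_0$. These are contractions. By \eqref{HV},
\[
HV^j(V-W)=V^{*j}D(1-\psi(D)),
\]
which has norm at most $\eta$. The identity $V^d-W^d=\sum_{j<d}V^j(V-W)W^{d-1-j}$ then gives $\|H(V^d-W^d)\|\le d\eta$. The same bound holds for $H_0$.

Next, we have
\[
\psi(t)=\frac2\pi\int_0^\infty\operatorname{Re}\frac1{t+i\sqrt{\eta^2+v^2}}\,dv .
\]
By the resolvent identity, $\psi$ is Lipschitz on self-adjoint operators, with constant $\frac2\pi\int_0^\infty(\eta^2+v^2)^{-1}dv=1/\eta$. Now $W$ is the upper right corner of $\psi\left(\begin{smallmatrix}0&QH\\HQ&0\end{smallmatrix}\right)$, so $\|W-W_0\|\le\eta$. Hence $\|HW^d-H_0W_0^d\|\le\eta^2+2d\eta$. Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $A_0'$ be equal to $\sgn(A')$ on $Q\ch$, with the convention $\sgn(0)=1$, and equal to zero on $P\ch$. Then $A_0'^2=Q$, and (i) gives $\|A'-A_0'\|\le1-\sqrt{1-\eta^2}\le\eta^2$. Let $V$ and $V_0$ be the shifts associated with $H$ and $H_0=A-A_0'$. Let $g$ be the function given by Lemma \ref{symbol} for the pair $(A,A_0')$. Its mean is $EAE$.

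Since $EH=EH_0=EA$, the operators $b_d=EHV^dE$ and $b_d^0=EH_0V_0^dE$ are contractions on the $k$-dimensional space $E\ch$. Moreover $b_0=b_0^0$ and $\hat g(d)=i^db_d^0$. By Lemma \ref{perturb},
\[
\tr|b_d|^2\le\tr|\hat g(d)|^2+10d\eta .
\]
By Lemma \ref{compare}, the left-hand side of \eqref{keyineq} is at most $\sum_d\rho^d\tr|b_d|^2$. Since $\sum_dd\rho^d\le(1-\rho)^{-2}$, the proof is complete.
\end{proof}

\end{document}
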